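\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\bP{\mathbb P}
\newcommand\bE{\mathbf E}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\cW{\mathcal W}
\newcommand\pp{\mathfrak p}
\newcommand\dd{\mathsf d}
\newcommand\ve{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quasi-static large deviations for non-gradient exclusion]{Quasi-static large deviations for non-gradient exclusion processes}
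\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study exclusion processes with speed change in a bounded domain of any dimension. They are driven by a weak field and by reservoirs that vary on a time scale $\ell_NN^2$, where $\ell_N\to\infty$ at an arbitrary rate. No gradient condition is assumed. We prove a full large deviation principle for the current and the Young measure of the density profile, and hence for the current and the density. We then give a necessary and sufficient condition for the rate function to have the form found by De Masi and Olla for symmetric simple exclusion. When it fails there is a dynamical phase transition. For weakly asymmetric simple exclusion this happens exactly above a finite, positive critical field.
\end{abstract}
\maketitle

\section{Introduction}

A diffusive system of linear size $N$ relaxes in a time of order $N^2$. If its reservoirs change on a longer time scale, the density follows the instantaneous stationary profile \cite{dmo1}. De Masi and Olla \cite{dmo2} determined the large deviations from this quasi-static behaviour for symmetric simple exclusion on $\{-N,\dots,N\}$, on the time scales $N^{2+\alpha}$, $\alpha>0$. A total current $J(t)$ and a density $\rho(t,y)$ with the correct boundary values have probability of order
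\begin{equation}\label{dmo}
\exp\Big\{-\frac{N^{1+\alpha}}4\int_0^T\!\!\int_{-1}^1\frac{(J'(t)+\partial_y\rho)^2}{\rho(1-\rho)}\,dy\,dt\Big\}.
\end{equation}
They suggested that the result extends to other dynamics, and asked whether dynamical phase transitions then appear.

Here we treat every nearest neighbour exclusion process with positive, local, translation invariant rates that is reversible for the Bernoulli measures. Such a process is in general non-gradient. It evolves in a Lipschitz domain $\Omega\subset\R^d$, under a weak field $E(t,y)$ and in contact with reservoirs of density $\bar\rho(t,y)$. The time scale is $\ell_NN^2$, and we only assume $\ell_N\to\infty$.

Let $\chi(r)=r(1-r)$, let $D$ be the diffusion matrix and $\sigma=\chi D$ the mobility, and write $|p|_\sigma^2=p\cdot\sigma p$. The natural extension of the functional in \eqref{dmo} is $\int_0^T\cL_t(J'(t),\rho(t))\,dt$, where
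\begin{equation}\label{L}
\cL_t(q,\rho)=\frac14\int_\Omega\big|q+D(\rho)\nabla\rho-\sigma(\rho)E(t)\big|^2_{\sigma(\rho)^{-1}}\,dy
\end{equation}
if $\dv q=0$ and $\rho-\bar\rho(t)\in H^1_0(\Omega)$, and $\cL_t=+\infty$ otherwise. In general this is not the rate function. The profile can oscillate on the diffusive time scale, and the cost depends on its distribution $\Pi_t$ near the macroscopic time $t$. Our main result, Theorem \ref{main}, is the large deviation principle
\[
\bP(J,\Pi)\approx\exp\Big\{-\ell_NN^d\int_0^T\cW_t(J'(t),\Pi_t)\,dt\Big\},
\]
with $\cW_t$ defined in \eqref{W}. This functional is quadratic in the current and satisfies a fluctuation relation. It equals $\cL_t$ when $\Pi_t$ is a Dirac mass. The rate function for the current and the density follows by minimizing over the $\Pi_t$ with mean $\rho(t)$.

Theorem \ref{crit} says exactly when this minimum is always \eqref{L}. For $E=0$ and scalar $D$, the condition is that both $\chi D$ and $\chi/D$ be concave. Taking $D=1$ recovers the theorem of \cite{dmo2}. For weakly asymmetric simple exclusion the condition is $|E|\le E_c$, with $0<E_c<\infty$. When the condition fails, some deviations are realized most cheaply by rapidly oscillating profiles, which answers the question of \cite{dmo2} for this class. We do not treat models with unbounded occupation variables or with non-product reversible measures.

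Long time fluctuations of the current were analysed at the macroscopic level in \cite{bd,bdgjl}. The second paper points out the role of convexity and of time dependent profiles, and transitions in open systems were predicted in \cite{bkl}. The closest rigorous result after \cite{dmo2} is due to Bertini, Gabrielli and Landim \cite{bgl}. They consider weakly asymmetric simple exclusion on the torus with a time independent field, and prove a level three principle when size and time diverge one after the other, in either order. Their level two functional, an infimum over stationary processes, is the counterpart of $\cW_t$. Large deviations of periodic non-gradient systems on the diffusive scale are studied in \cite{q,bfg}. Other work on the quasi-static scale concerns laws of large numbers \cite{dmox} and Gaussian fluctuations \cite{bgo}.

Our proof uses no hydrodynamic limit, and so needs no uniqueness or stability theory for a limit equation. We compute exponential moments over time intervals that are long on the diffusive scale and short on the quasi-static one. This is a static variational problem, in the spirit of Holland's formula for a principal eigenvalue \cite{hol}, and we write it in the hyperbolic cosine form used in \cite{kjz}. Its limit is found by two-scale convergence \cite{all}, together with Varadhan's theorem on closed forms \cite{var}. For the lower bound we average the corrected local Gibbs states of \cite{fuy} over a closed measure in the sense of Ma\~n\'e \cite{mane}. A Harnack inequality, proved by the method of reverse hypercontractivity \cite{mos}, removes the dependence on the initial configuration within one diffusive time unit. This is why $\ell_N$ may diverge arbitrarily slowly.

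\section{Exclusion with speed change and boundaries}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $\Lambda_N=\Z^d\cap N\overline\Omega$. Let $\cB_N$ be the set of bonds $b=(x,x+e_i)$ in $\Lambda_N$, and $\partial_N$ the set of sites of $\Lambda_N$ with a neighbour outside. Then $|\partial_N|\le CN^{d-1}$. Configurations $\eta\in\{0,1\}^{\Lambda_N}$ are extended by $0$ outside $\Lambda_N$, and $\tau_x$ is the shift. For a bond $b$, the configuration $\eta^b$ has the two occupation numbers exchanged. For a site $b$, it has the occupation number flipped. In both cases $\nabla_bF(\eta)=F(\eta^b)-F(\eta)$.

Fix strictly positive local functions $c_1,\dots,c_d$, with $c_i$ independent of $\eta_0$ and $\eta_{e_i}$. Put $\omega_i=\eta_0-\eta_{e_i}$. For $b=(x,x+e_i)$ and a vector field $G$, write
\[
c_b=\tau_xc_i,\qquad\omega_b=\tau_x\omega_i,\qquad G_b=G_i(x/N).
\]
Let $E\in C([0,T]\times\overline\Omega;\R^d)$, $\bar\rho\in C^1([0,T]\times\R^d;(0,1))$ and $\ell_N\to\infty$. The generator at time $t$ is
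\begin{equation}\label{gen}
\ell_NN^2\Big\{\sum_{b\in\cB_N}c_b\,e^{E_b(t)\omega_b/2N}\,\nabla_b+\sum_{x\in\partial_N}r_x(t)\nabla_x\Big\},
\end{equation}
where $r_x(t)=\bar\rho(t,\frac xN)(1-\eta_x)+(1-\bar\rho(t,\frac xN))\eta_x$. We set
\[
\gamma_N=\ell_NN^d,\qquad\lambda(r)=\log\frac r{1-r},\qquad A_t=\tfrac12\big(E(t)-\nabla\lambda(\bar\rho(t))\big).
\]

Let $\la\cdot\ra_r$ be the Bernoulli expectation of density $r$ on $\{0,1\}^{\Z^d}$. For a local function $g$, let $\nabla_i\Gamma_g=\sum_x\nabla_{(0,e_i)}\tau_xg$. The mobility is the symmetric matrix defined by
\begin{equation}\label{sigma}
|p|^2_{\sigma(r)}=\inf_g\frac12\sum_i\big\la c_i(p_i\omega_i+\nabla_i\Gamma_g)^2\big\ra_r .
\end{equation}
We use three known facts.
\begin{itemize}
\item[(F1)] $D=\sigma/\chi$ extends continuously to $[0,1]$ and is uniformly positive definite (\cite{ber}; see also \cite[Section 1.1]{fgw}).
\item[(F2)] For every $\ve>0$ there is a local $\R^d$-valued function $g$ such that, for all $r\in[0,1]$ and $p\in\R^d$, the choice $p\cdot g$ attains the infimum \eqref{sigma} up to $\ve|p|^2$ (\cite[Lemma 2.1]{fuy}; a rate is given in \cite{fgw}).
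\item[(F3)] Let $0<r<1$ and $\xi_1,\dots,\xi_d\in L^2(\la\cdot\ra_r)$, and put $\xi_{(x,x+e_i)}=\tau_x\xi_i$. Suppose that $\xi$ is \emph{closed}: almost surely, the sum of the $\xi_b$ along any closed path of exchanges vanishes. Then $\xi_i=p_i\omega_i+\lim_n\nabla_i\Gamma_{g_n}$ in $L^2$, for some $p\in\R^d$ and local functions $g_n$ (\cite[Appendix 3, Theorem 4.14]{kl}; see also \cite{fuy,bs}).
\end{itemize}

\section{The rate function}

Let $\cM$ be the set of measurable $\rho:\Omega\to[0,1]$. With the weak topology it is compact and metrizable. We write $\la\cdot,\cdot\ra$ for the scalar product of $L^2(\Omega)$, and unspecified integrals are over $\Omega$. For $r\in\{0,1\}$ we let $|q|^2_{\sigma(r)^{-1}}$ be $0$ if $q=0$, and $+\infty$ otherwise. Define
\[
\cF_t(\rho)=\frac14\int_{\{0<\rho<1\}}|E(t)-\nabla\lambda(\rho)|^2_{\sigma(\rho)}\quad\text{if }\rho-\bar\rho(t)\in H^1_0(\Omega),
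\]
where $\nabla\lambda(\rho)=\nabla\rho/\chi(\rho)$, and $\cF_t(\rho)=+\infty$ otherwise.

A \emph{cylinder function} is $\Phi(\rho)=\varphi(\la\rho,h_1\ra,\dots,\la\rho,h_n\ra)$ with $\varphi$ smooth and $h_k\in C_c^\infty(\Omega)$. Its derivative is $\Phi'(\rho)=\sum_k\partial_k\varphi\,h_k\in C_c^\infty(\Omega)$. For a probability $P$ on $\cM$ and $G,q\in L^2(\Omega;\R^d)$, let
\[
\cC_P(G)=\inf_\Phi\int_\cM P(d\rho)\int|G+\nabla\Phi'(\rho)|^2_{\sigma(\rho)},\qquad
\cK(q,P)=\sup_G\big\{\la q,G\ra-\cC_P(G)\big\}.
\]
The continuous quadratic form $\cC_P$ is the effective conductance of a medium that fluctuates with law $P$. It vanishes on $\nabla C_c^\infty(\Omega)$, so $\cK(q,P)=+\infty$ unless $\dv q=0$. The costs per unit time are
\begin{align}
\cW_t(q,P)&=P(\cF_t)+\cK(q,P)-\la q,A_t\ra,\label{W}\\
W_t(q,\rho)&=\inf\{\cW_t(q,P):\ P\text{ has mean }\rho\}.\label{Wc}
\end{align}
Since $\cK$ is even in $q$, we have the fluctuation relation $\cW_t(-q,P)=\cW_t(q,P)+2\la q,A_t\ra$, and the same for $W_t$. For $V\in C(\cM)$, the Legendre transform of $\cW_t$ is
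\begin{equation}\label{p}
\pp_t(V,G)=\sup_{q,P}\big\{P(V)+\la q,G\ra-\cW_t(q,P)\big\}=\sup_P\big\{P(V-\cF_t)+\cC_P(G+A_t)\big\}.
\end{equation}
It is finite, convex and at most $\|V\|_\infty+C(1+\|G\|_2^2)$. Hence it is continuous in $(V,G)$.

\begin{prop}\label{dual}
The functions $\cW_t$ and $W_t$ are convex and weakly lower semicontinuous, and the infimum \eqref{Wc} is attained. Moreover $\cW_t(q,\delta_\rho)=\cL_t(q,\rho)$, and
\begin{equation}\label{minimax}
\pp_t(V,G)=\inf_\Phi\sup_{\rho\in\cM}\Big\{V(\rho)-\cF_t(\rho)+\int|G+A_t+\nabla\Phi'(\rho)|^2_{\sigma(\rho)}\Big\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\rho_n\to\rho$ in $\cM$ with $\cF_t(\rho_n)$ bounded. By (F1), $\rho_n\to\rho$ weakly in $H^1$ and strongly in $L^2$. For $k\in C_c((0,1);[0,1])$, the fields $k(\rho_n)\sigma(\rho_n)^{1/2}(E-\nabla\lambda(\rho_n))$ therefore converge weakly in $L^2$ to the corresponding field for $\rho$. Letting $k\uparrow1$ gives $\cF_t(\rho)\le\liminf\cF_t(\rho_n)$. The integral in \eqref{minimax} is bounded on $\cM$ and converges along such sequences. So the expression in braces is upper semicontinuous in $\rho$.

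It follows that $\cW_t$ is a supremum, over $(G,\Phi)$, of affine lower semicontinuous functions. The claims about $W_t$ follow by compactness. The continuous functions $U$ on $\cM$ that dominate the braces for some $\Phi$ form a convex set. The minimax theorem applied to $(P,U)\mapsto P(U)$ gives \eqref{minimax}.

Finally, $\cC_{\delta_\rho}(G)=\inf_{h\in C_c^\infty}\int|G+\nabla h|^2_{\sigma(\rho)}$. Thus $\cK(q,\delta_\rho)=\frac14\int|q|^2_{\sigma(\rho)^{-1}}$ when $\dv q=0$. Let also $\rho-\bar\rho(t)\in H_0^1$. Both $\cW_t(q,\delta_\rho)$ and $\cL_t(q,\rho)$ are infinite unless $q=0$ a.e.\ on $\{\chi(\rho)=0\}$. For small $\ve$, the function $\lambda(\ve\vee\rho\wedge(1-\ve))-\lambda(\bar\rho(t))$ is in $H_0^1$, so its gradient is orthogonal to $q$. Expand the square in \eqref{L} on $\{\ve<\rho<1-\ve\}$ and let $\ve\to0$ to obtain the identity.
\end{proof}

Thus $W_t\le\cL_t$. Where the inequality is strict, no minimizer in \eqref{Wc} is a Dirac mass, and we speak of a dynamical phase transition.

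\begin{thm}\label{crit}
For each $t$ the following are equivalent:
\begin{itemize}
\item[(i)] $W_t=\cL_t$;
\item[(ii)] $\cL_t$ is convex;
\item[(iii)] $\cF_t$ is convex, and $r\mapsto|p|^2_{\sigma(r)}$ is concave for every $p$.
\end{itemize}
In particular:
\begin{itemize}
\item[(a)] If $E(t)=0$ and $D$ is scalar, then $W_t=\cL_t$ if and only if $\chi D$ and $\chi/D$ are concave.
\item[(b)] Let $c_i\equiv1$, and let $\lambda_\Omega$ be the first Dirichlet eigenvalue of $\Omega$. There is $E_c\in[\sqrt{\lambda_\Omega},\infty)$, depending on $\Omega$ and $\bar\rho(t)$, such that for a constant field $E$ we have $W_t=\cL_t$ if and only if $|E|\le E_c$.
\end{itemize}
\end{thm}

\begin{proof}
Since $W_t$ is convex, (i) implies (ii).

Assume (ii). Then $\cF_t=\cL_t(0,\cdot)$ is convex. Replace $q$ by $nq$, divide by $n^2$ and let $n\to\infty$. This shows that $\int|q|^2_{\sigma(\rho)^{-1}}$ is jointly convex for constant $q$ and $\cF_t(\rho)<\infty$. Approximating constant profiles, we find that $|q|^2_{\sigma(r)^{-1}}$ is convex on $\R^d\times(0,1)$. Apply this to the points $(\sigma(r_k)p,r_k)$, $k=1,2$. If $r$ is the average of the $r_k$ and $S$ that of the $\sigma(r_k)$, then
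\[
2|p|^2_S-|p|^2_{\sigma(r)}\le|Sp|^2_{\sigma(r)^{-1}}\le|p|^2_S .
\]
This gives (iii).

Assume (iii), and let $P$ have mean $\rho$. Jensen's inequality gives $P(\cF_t)\ge\cF_t(\rho)$. Restricting to linear $\Phi$, it also gives $\cC_P\le\cC_{\delta_\rho}$. Hence $\cW_t(q,P)\ge\cW_t(q,\delta_\rho)$, which is (i).

(a) Here $\cF_t=\frac14\int|\nabla\rho|^2/k(\rho)$ with $k=\chi/D$. This is convex if $k$ is concave. Conversely, take $C^1$ profiles with values in $(0,1)$ and the correct boundary values, equal to $r_1$ and $r_2$ on a ball. Add to them $k(r_i)n^{-1}\phi(y)\sin(n^2y_1)$, with $\phi\ne0$ smooth and supported in the ball. Divide the midpoint inequality for $\cF_t$ by $n^2$ and let $n\to\infty$. With $K=\frac12(k(r_1)+k(r_2))$ we get $K^2/k(\frac{r_1+r_2}2)\le K$. So $k$ is concave.

(b) Now $\sigma=\chi$ is concave. Up to an affine term,
\[
4\cF_t(\rho)=\int\frac{|\nabla\rho|^2}{k(\rho)}+\int\big(|\nabla\rho|^2-|E|^2\rho^2\big),\qquad k=\frac\chi{1-\chi}.
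\]
Since $\int\rho^2$ is strictly convex, the values of $|E|$ for which $\cF_t$ is convex form a bounded interval $[0,E_c]$. The first integral is convex because $k''=-6\chi/(1-\chi)^3\le0$. The second is convex on $\bar\rho(t)+H_0^1$ if $|E|^2\le\lambda_\Omega$.
\end{proof}

A transition can occur without any field. In $d=1$, the gradient model $c_1=1+\beta(\eta_{-1}+\eta_2)$, $\beta>-\frac12$, has $D(r)=1+2\beta r$. Then $\chi/D$ is concave and $(\chi D)''=4\beta-2-12\beta r$. So for $E=0$ we have $W_t=\cL_t$ if and only if $-\frac14\le\beta\le\frac12$.

\section{The large deviation theorem}

The empirical density is $\pi_N(\eta)(y)=\eta_{\lfloor Ny\rfloor}$, and $\pi_N(t)=\pi_N(\eta(t))$. Its path belongs to the space $\cM_T$ of measurable maps $[0,T]\times\Omega\to[0,1]$, with the weak topology. Its Young measure $\Pi_N=dt\,\delta_{\pi_N(t)}$ belongs to the space $\mathcal Y$ of measures $dt\,\Pi_t(d\rho)$ on $[0,T]\times\cM$ with each $\Pi_t$ a probability. This space is compact under weak convergence.

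Let $\mathsf h(t,b)$ be the net number of jumps from $x$ to $x+e_i$ across $b=(x,x+e_i)$ up to time $t$. The empirical current is defined by
\[
\la J_N(t),G\ra=\frac1{N\gamma_N}\sum_{b\in\cB_N}G_b\,\mathsf h(t,b).
\]
Fix any sequence $(G^k)$ with dense span in $C(\overline\Omega;\R^d)$. We identify $J_N$ with $(\la J_N,G^k\ra)_k$, an element of the product of Skorokhod spaces $\mathcal J=\mathcal D([0,T],\R)^{\mathbb N}$.

Suppose $J\in\mathcal J$ has coordinates $\int_0^t\la J'(s),G^k\ra ds$, with $J'(s)\in L^2(\Omega;\R^d)$ for a.e.\ $s$. Then we set
\[
\cI(J,\Pi)=\int_0^T\cW_t(J'(t),\Pi_t)\,dt,\qquad I(J,\rho)=\int_0^TW_t(J'(t),\rho(t))\,dt .
\]
For all other $J$, both are $+\infty$.

\begin{thm}\label{main}
Let $\ell_N\to\infty$, and start the dynamics \eqref{gen} from arbitrary configurations $\eta^N$. Then $\cI$ has compact level sets, and for every closed set $\mathcal C$ and open set $\mathcal O$ in $\mathcal J\times\mathcal Y$,
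\begin{align*}
\limsup_{N\to\infty}\frac1{\ell_NN^d}\log\bP_{\eta^N}\big((J_N,\Pi_N)\in\mathcal C\big)&\le-\inf_{\mathcal C}\cI,\\
\liminf_{N\to\infty}\frac1{\ell_NN^d}\log\bP_{\eta^N}\big((J_N,\Pi_N)\in\mathcal O\big)&\ge-\inf_{\mathcal O}\cI.
\end{align*}
The same statements hold for $(J_N,\pi_N)$ in $\mathcal J\times\cM_T$, with rate function $I$.
\end{thm}

Take $\Omega=(-1,1)$, $c_1=1$, $E=0$, $\ell_N=N^\alpha$ and $G^1=\frac12$. Divergence free fields are then constant, and $\la J_N,G^1\ra$ is within $O(N^{-\alpha})$ of the current of \cite{dmo2}. By Theorem \ref{crit}(a), we recover \cite[Theorem 4.1]{dmo2}.

\section{Local equilibrium and closed forms}

All measures $\mu$ on $\{0,1\}^{\Lambda_N}$ below are strictly positive probabilities. Put
\[
\cQ_\mu(F)=N^{2-d}\sum_{b\in\cB_N\cup\partial_N}\mu\big((\nabla_bF)^2\big).
\]
A family of measures is \emph{regular} if $|\nabla_b\log\mu|\le C/N$ for all bonds and $|\nabla_x\log\mu|\le C$ for all sites. An example is the product measure $\nu_s$ with densities $\bar\rho(s,x/N)$. It satisfies $\nu_s(\eta)\ge e^{-CN^d}$. If $\nu_s(f^2)=1$ and $U$ does not depend on $\eta_x$, the Schwarz inequality gives
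\begin{equation}\label{site}
\big|\nu_s\big(f^2U\,(\eta_x-\bar\rho(s,x/N))\big)\big|\le C\|U\|_\infty\,\nu_s\big((\nabla_xf)^2\big)^{1/2}.
\end{equation}

\begin{lem}\label{flip}
For regular $\mu$, we have $N^{-d}\sum_{x\in\Lambda_N}\mu((\nabla_xF)^2)\le C\cQ_\mu(F)$.
\end{lem}

\begin{proof}
To flip $\eta_x$, carry it by exchanges in direction $e_1$ to a site of $\partial_N$, flip it there, and undo the exchanges. This takes $O(N)$ steps. Each partial composition of these steps is a bijection that changes $\mu$ by a bounded factor. Each bond and each boundary site is used for $O(N)$ sites $x$. Now apply the Schwarz inequality.
\end{proof}

A \emph{test function} is a continuous function $\Psi(\rho,y,\eta)$ on $\cM\times\overline\Omega\times\{0,1\}^{\Z^d}$ that depends on finitely many coordinates of $\eta$. We write $\Psi_x(\eta)=\Psi(\pi_N(\eta),x/N,\tau_x\eta)$. In the rest of this section, $\mu_N=\psi^2$ is a sequence such that
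\begin{equation}\label{energy}
N^{2-d}\sum_{b\in\cB_N}\sum_\eta(\nabla_b\psi)^2\le C,\qquad\text{and the law of $\pi_N$ converges to }P .
\end{equation}
Regular measures satisfy the first condition. Let $m$ be the measure defined by
\[
m(\Psi)=\int_\cM P(d\rho)\int\la\Psi(\rho,y,\cdot)\ra_{\rho(y)}\,dy .
\]
The next lemma is the static form of the usual replacement lemma \cite[Chapter 5]{kl}.

\begin{lem}\label{le}
For every test function, $N^{-d}\sum_x\mu_N(\Psi_x)\to m(\Psi)$.
\end{lem}

\begin{proof}
We may take $\Psi=U(\rho)\phi(y)\prod_{z\in B}\eta_z$, with $\phi$ compactly supported in $\Omega$. For $|w|_\infty\le\ve N$, the exchange of $x$ and $x+w$ is a product of $O(\ve N)$ nearest neighbour exchanges. By \eqref{energy}, on average over $x$ with $x/N$ near the support of $\phi$, it changes $\psi$ by at most $C\ve$ in $\ell^2$. It therefore changes $\mu_N$ by at most $C\ve$ in total variation.

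Exchange $x+z$ with $x+w_z$ for each $z\in B$, and average over $|w_z|_\infty\le\ve N$. Up to an error $C\ve+o(1)$, this replaces the product by the $|B|$-th power of the mean of $\pi_N$ over the cube of side $2\ve$ around $x/N$. Let $N\to\infty$ and then $\ve\to0$.
\end{proof}

Call a sequence of families $(w_x(\eta))_x$ \emph{bounded} if $N^{-d}\sum_x\mu_N(w_x^2)\le C$. By Lemma \ref{le} and the Riesz theorem, it has a subsequence with a \emph{two-scale limit} $w\in L^2(m)$. This means that $N^{-d}\sum_x\mu_N(w_x\Psi_x)\to m(w\Psi)$ for all test functions. From $w^2\ge2w\Psi-\Psi^2$ we obtain
\begin{equation}\label{lsc}
\liminf N^{-d}\sum_x\mu_N\big((\tau_xc_i)\,w_x^2\big)\ge m(c_iw^2).
\end{equation}
A family indexed by bonds is regarded as $d$ families indexed by sites, extended by $0$ where undefined.

\begin{lem}\label{closed}
Suppose either that $\xi_b^N=N\nabla_b\psi/\psi$, or that $\mu_N$ is regular and $\xi^N_b=N\nabla_bF_N$ is bounded. Let $(\xi_i)$ be a two-scale limit. Put $p_i(\rho,y)=\la\omega_i\xi_i\ra_{\rho(y)}/2\chi(\rho(y))$, with $p=0$ where $\chi=0$. Then for a.e.\ $(\rho,y)$, for all $w\in\R^d$ and all local $g$,
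\[
\frac12\sum_i\big\la c_i(\xi_i+w_i\omega_i+\nabla_i\Gamma_g)^2\big\ra_{\rho(y)}\ge|p+w|^2_{\sigma(\rho(y))}.
\]
\end{lem}

\begin{proof}
Write $\mu_N\xi_b^N=\Theta\,N\nabla_bU$, where $(U,\Theta)$ is $(\psi,\psi)$ in the first case and $(F_N,\mu_N)$ in the second. Fix bonds $b_1,\dots,b_k$ of $\Z^d$, and let $S_0\eta=\eta$ and $S_l\eta=(S_{l-1}\eta)^{b_l}$. Let $S_l^x$ be the same maps for the bonds translated by $x$. Let $\Psi$ be a test function, compactly supported in $y$, that vanishes outside the local event $\{S_k\eta=\eta\}$. By telescoping,
\[
N^{-d}\sum_x\sum_\eta\Theta\,\Psi_x\sum_{l=1}^k(N\nabla_{b_l+x}U)\circ S^x_{l-1}=0 .
\]
In the $l$-th term take $S_{l-1}^x\eta$ as the new variable. Replacing $\Theta\circ(S^x_{l-1})^{-1}$ by $\Theta$ then costs $O(1/N)$, by the Schwarz inequality and either \eqref{energy} or regularity. The measure $m$ is invariant under shifts and exchanges. So the limit of the identity is $m(\Psi\sum_l\xi_{b_l}\circ S_{l-1})=0$.

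There are countably many choices of bonds. Hence $\xi(\rho,y,\cdot)$ is closed for a.e.\ $(\rho,y)$ with $0<\rho(y)<1$, and (F3) applies. For every local $g$ we have $\la\omega_i\nabla_i\Gamma_g\ra_r=-2\sum_x\la\omega_i\tau_xg\ra_r=0$. The vector in (F3) is therefore $p$, and the claim follows from \eqref{sigma}. Where $\chi=0$ there is nothing to prove.
\end{proof}

For the opposite inequality we use (F2). Given $\ve>0$, choose first $g$, and then $\theta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ outside a set of small measure. Then, for every $\rho\in\cM$ and every bounded vector field $Z$,
\begin{equation}\label{corr}
\frac12\sum_i\int\big\la c_i(Z_i\omega_i+\theta Z\cdot\nabla_i\Gamma_g)^2\big\ra_{\rho(y)}dy\le\int|Z|^2_{\sigma(\rho)}+\ve\|Z\|_\infty^2 .
\end{equation}

\section{The exponential moments}

Fix $V\in C(\cM)$ and $G\in C(\overline\Omega;\R^d)$. For the process started from $\eta$ at time $s$, let
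\[
u_{s,t}(\eta)=\mathbb E_{s,\eta}\exp\Big\{\gamma_N\Big(\int_s^tV(\pi_N(s'))\,ds'+\la J_N(t)-J_N(s),G\ra\Big)\Big\}.
\]
The following proposition is proved in Sections \ref{up} and \ref{low}.

\begin{prop}\label{press}
Let $s_N<t_N$ both tend to $t\in[0,T]$, with $\ell_N(t_N-s_N)\to\infty$. Then, uniformly in $\eta$,
\[
\frac{\log u_{s_N,t_N}(\eta)}{\gamma_N(t_N-s_N)}\longrightarrow\pp_t(V,G).
\]
\end{prop}

By the Feynman--Kac formula, $-\partial_su=\ell_N\cA_su$, where
\[
\cA_su=N^2\sum_{b\in\cB_N}c_be^{E_b\omega_b/2N}\big(e^{G_b\omega_b/N}u(\eta^b)-u(\eta)\big)+N^2\sum_{x\in\partial_N}r_x\nabla_xu+N^dV(\pi_N)u .
\]
All our estimates concern the quantity $\cH_s(\mu,F)=N^{-d}\mu(e^{-F}\cA_se^F)$. Write $\mu=\psi^2=f^2\nu_s$ and $\psi^b(\eta)=\psi(\eta^b)$. For a bond $b$, put
\[
Y_b=\tfrac12E_b(s)\omega_b-N\nabla_b\log\psi=A_b^N\omega_b-N\nabla_b\log f .
\]
Here $A^N_b=(A_s)_b+o(1)$ uniformly, being $(A_s)_b$ with a discrete gradient in place of $\nabla$. For a site $b=x\in\partial_N$, put $Y_b=-N\nabla_b\log f$, $G_b\omega_b=0$ and $c_b=\chi(\bar\rho(s,x/N))^{1/2}$.

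In both cases, $\mu(\eta)$ times the rate of the move $b$ inside the braces of \eqref{gen} equals $c_b\psi\psi^be^{Y_b/N}$. Under $\eta\mapsto\eta^b$ the factor $c_b\psi\psi^b$ is invariant, while $Y_b$, $\omega_b$ and $\nabla_bF$ change sign. Therefore
\begin{equation}\label{cosh}
\cH_s(\mu,F)=\mu(V(\pi_N))+N^{2-d}\!\!\sum_{b\in\cB_N\cup\partial_N}\sum_\eta c_b\psi\psi^b\Big\{\cosh\Big(\nabla_bF+\frac{G_b\omega_b+Y_b}N\Big)-\cosh\frac{Y_b}N\Big\}.
\end{equation}
We will also use the identity
\begin{equation}\label{dir}
\psi\psi^b\big(\cosh(\nabla_b\log f)-1\big)=\tfrac12\sqrt{\nu_s(\eta)\nu_s(\eta^b)}\,(\nabla_bf)^2 .
\end{equation}

\begin{lem}[Harnack inequality]\label{harnack}
If $s+1/\ell_N\le t$, then $\min u_{s,t}\ge e^{-CN^d}\max u_{s+1/\ell_N,t}$.
\end{lem}

\begin{proof}
For $\tau\in[0,1]$, let $u$ and $\nu$ be $u_{s',t}$ and $\nu_{s'}$ at $s'=s+(1-\tau)/\ell_N$. Let $\beta=\kappa(1-2\tau)$, with $\kappa\in(0,\frac12]$ to be chosen. Put
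\[
M(\tau)=\beta^{-1}\log\nu(u^\beta),\qquad f^2=u^\beta/\nu(u^\beta).
\]
The function $M$ extends continuously to $\beta=0$. Elsewhere,
\begin{equation}\label{M}
M'=-2\kappa\beta^{-2}\nu(f^2\log f^2)+N^d\cH_{s'}(f^2\nu,\log u)+\beta^{-1}\nu(f^2\partial_\tau\log\nu).
\end{equation}
With $z=\nabla_b\log u$, the braces in \eqref{cosh} are
\[
\cosh\big((1-\tfrac\beta2)z+O(N^{-1})\big)-\cosh\big(\tfrac\beta2z+O(N^{-1})\big)\ge\beta^{-2}\big(\cosh\tfrac{\beta z}2-1\big)-CN^{-2}.
\]
To check this, fix a large constant $K$. If $|z|\le K/N$, both sides are $O(N^{-2})$. If $|z|>K/N$, the left side is at least $\cosh\frac{2z}3-\cosh\frac z3\ge3(\cosh\frac z3-1)$, and $(\cosh(az)-1)/a^2$ increases with $a>0$.

Put $Q=\beta^{-2}\cQ_\nu(f)$. Since $\beta z/2=\nabla_b\log f$, the identity \eqref{dir} shows that the middle term of \eqref{M} is at least $N^d(cQ-C)$. By the logarithmic Sobolev inequality for product Bernoulli measures and Lemma \ref{flip},
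\[
\nu(f^2\log f^2)\le C\sum_x\nu((\nabla_xf)^2)\le CN^d\cQ_\nu(f).
\]
So the first term is at least $-C\kappa N^dQ$. By \eqref{site} and Lemma \ref{flip}, the last term is at least $-CN^dQ^{1/2}$. These constants do not depend on $\kappa$, so $M'\ge-CN^d$ for a small fixed $\kappa$. Finally, $M(0)\ge\log\max u_{s+1/\ell_N,t}-CN^d$ and $M(1)\le\log\min u_{s,t}+CN^d$.
\end{proof}

\section{The upper bound}\label{up}

\subsection{Reduction to a static problem}
As in \cite[Section 5]{dmo2}, we differentiate an $L^2(\nu_s)$ norm. Let $F$ be any function, $w=e^{-F}u_{s,t}$ and $f=w/\nu_s(w^2)^{1/2}$. Then
\[
-\partial_s\log\nu_s(w^2)=2\gamma_N\cH_s(f^2\nu_s,F+\log f)+O(N^d).
\]
Consequently,
\begin{equation}\label{L2}
\log\max u_{s,t}\le\gamma_N\int_s^t\sup_f\cH_{s'}(f^2\nu_{s'},F+\log f)\,ds'+2\|F\|_\infty+CN^d .
\end{equation}

Suppose that $F$ does not depend on the sites of $\partial_N$, and that $B_b=N\nabla_bF+(G_b+A^N_b)\omega_b$ is uniformly bounded. For $\cH_s(f^2\nu_s,F+\log f)$, the argument of the first cosine in \eqref{cosh} is $B_b/N$ on bonds and $0$ on $\partial_N$. Subtract $1$ from both cosines, and use $2\psi\psi^b\le\psi^2+(\psi^b)^2$ in the first. This gives
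\begin{equation}\label{sym}
\begin{split}
\cH_s(\mu,F+\log f)\le{}&\mu(V(\pi_N))+\frac1{2N^d}\sum_{b\in\cB_N}\mu\big(c_b(B_b^2-\zeta_b^2)\big)\\
&-cN^{2-d}\sum_{x\in\partial_N}\nu_s((\nabla_xf)^2)+O(N^{-2}),
\end{split}
\end{equation}
where, with $\xi^N_b=N\nabla_b\psi/\psi$,
\[
\zeta_b=N\big(e^{-E_b\omega_b/4N}\psi^b/\psi-e^{E_b\omega_b/4N}\big)=(1+O(N^{-1}))\,\xi_b^N-\tfrac12E_b\omega_b+O(N^{-2}).
\]
The choice $F=0$ gives a rough bound. For all $s<t$, and all $N$ large in terms of $\|G\|_\infty$,
\begin{equation}\label{rough}
\log\max u_{s,t}\le C\gamma_N(t-s)\big(1+\|V\|_\infty+\|G\|_\infty^2\big)+CN^d,
\end{equation}
with $C$ independent of $V$ and $G$.

\subsection{Proof of the upper bound in Proposition \ref{press}}
Fix a cylinder function $\Phi$ and put $Z(\rho,\cdot)=G+A_t+\nabla\Phi'(\rho)$. With $g,\theta$ as in \eqref{corr}, take
\[
F=N^d\Phi(\pi_N)+\frac1N\sum_x\theta(x/N)\,Z(\pi_N,x/N)\cdot\tau_xg .
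\]
Then $\|F\|_\infty=O(N^d)$, and for large $N$ the function $F$ does not depend on the sites of $\partial_N$. An exchange modifies $Z(\pi_N,\cdot)$ by $O(N^{-d-1})$. So for times in $[s_N,t_N]$, and up to a uniform $o(1)$, $B_b$ is given by the test function $Z_i\omega_i+\theta Z\cdot\nabla_i\Gamma_g$.

Consider any times in $[s_N,t_N]$ and functions $f_N$ along which the left side of \eqref{sym} is bounded below. Then $\xi^N$ is bounded, and so is the boundary term in \eqref{sym}. Along a subsequence, \eqref{energy} holds and $\xi^N$ has a two-scale limit. By Lemma \ref{le}, \eqref{corr}, \eqref{lsc} and Lemma \ref{closed}, the upper limit of \eqref{sym} is at most
\begin{equation}\label{uplim}
\int_\cM P(d\rho)\Big\{V(\rho)+\int|Z|^2_{\sigma(\rho)}-\int|p-\tfrac12E(t)|^2_{\sigma(\rho)}\Big\}+\ve\|Z\|^2_\infty .
\end{equation}

To identify $p$, let $U$ be a cylinder function and $\phi\in C_c^\infty(\R^d)$. We compute in two ways the limit of
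\[
T_N=N^{1-d}\sum_{b=(x,x+e_i)\in\cB_N}\phi(x/N)\,\mu_N\big(U(\pi_N)\omega_b\big),
\]
for fixed $i$. First, $\mu_N(U\omega_b)=-\frac12\sum_\eta\omega_b\nabla_b(\psi^2U)$. Here $\nabla_b\psi^2=2\psi\nabla_b\psi+(\nabla_b\psi)^2$ and $\nabla_bU=O(N^{-d-1})$. By \eqref{energy},
\[
T_N\to-m(U\phi\,\omega_i\xi_i)=-P\Big(U\int2\chi(\rho)p_i\,\phi\Big).
\]
Second, write $\eta_x=(\eta_x-\bar\rho)+\bar\rho$ and sum the first part by parts. By \eqref{site}, the Schwarz inequality and the bound on the boundary term of \eqref{sym}, the contribution of $\partial_N$ is at most $CN^{1-d}|\partial_N|^{1/2}N^{(d-2)/2}=O(N^{-1/2})$. Thus
\[
T_N\to P\Big(U\int\big[(\rho-\bar\rho(t))\,\partial_i\phi-\phi\,\partial_i\bar\rho(t)\big]\Big).
\]

Since $U$ and $\phi$ are arbitrary, for $P$-a.e.\ $\rho$ the extension of $\rho-\bar\rho(t)$ by zero lies in $H^1(\R^d)$, and $\nabla\rho=2\chi(\rho)p$ in $\Omega$. As $\Omega$ is Lipschitz, $\rho-\bar\rho(t)\in H_0^1(\Omega)$. The last integral in \eqref{uplim} is therefore $\cF_t(\rho)$.

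Bound the braces in \eqref{uplim} by their supremum over $\rho$, and insert the result in \eqref{L2}. The remaining terms there are $O(N^d)=o(\gamma_N(t_N-s_N))$. Let $\ve\to0$ and optimize over $\Phi$. By \eqref{minimax}, the upper limit in Proposition \ref{press} is at most $\pp_t(V,G)$. \qed

\section{The lower bound}\label{low}

\subsection{Approximation}
Write $\bar\rho=\bar\rho(t)$, and let
\[
\cS(\rho,j)=V(\rho)-\cF_t(\rho)+\la j,G+A_t\ra-\frac14\int|j|^2_{\sigma(\rho)^{-1}} .
\]

\begin{lem}\label{approx}
For every $\delta>0$ there are $h_1,\dots,h_n\in C_c^\infty(\Omega)$ and a square integrable random triple $(a,v,j)\in\R^n\times\R^n\times L^2(\Omega;\R^d)$ with the following properties.
\begin{itemize}
\item[(i)] The vector $a$ is bounded, and $\rho_a=\bar\rho+\sum_ka_kh_k$ takes values in a deterministic compact subset of $(0,1)$.
\item[(ii)] $\dv j=-\sum_kv_kh_k$, and $\bE[v\cdot\nabla\varphi(a)]=0$ for all smooth $\varphi$.
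\item[(iii)] $\bE\,\cS(\rho_a,j)\ge\pp_t(V,G)-\delta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ be almost optimal in \eqref{p}, and let $\rho$ have law $P$. Consider the Hilbert space of fields $Z(\rho,y)$ with squared norm $\bE\int|Z|^2_{\sigma(\rho)}$. Let $Z$ be the projection of $G+A_t$ on the orthogonal complement of the fields $\nabla\Phi'(\rho)$, and put $j=2\sigma(\rho)Z$. Then $\bE\,\cS(\rho,j)=P(V-\cF_t)+\cC_P(G+A_t)$, and
\begin{equation}\label{holo}
\bE\la j,\nabla\Phi'(\rho)\ra=0\quad\text{for all cylinder functions }\Phi .
\end{equation}

As in \cite{blm,dmo2}, we first move away from $0$ and $1$. Replace $(\rho,j)$ by $(\rho_\ve,(1-\ve)j)$, where $\rho_\ve=(1-\ve)\rho+\ve\bar\rho$. This preserves \eqref{holo}. The expectation of $\cS$ converges as $\ve\to0$ by dominated convergence, using (F1) and the convexity of $(q,r)\mapsto|q|^2/\chi(r)$. So we may assume that $\rho$ and $\bar\rho$ take values in $[2\kappa,1-2\kappa]$, for some $\kappa>0$. With $w=\rho-\bar\rho$, we have $\bE(\|w\|^2_{H_0^1}+\|j\|_2^2)<\infty$.

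Next we reduce to finite dimension. Take smooth cutoffs $0\le\theta_l\le1$ with $|\nabla\theta_l|\le Cl$, equal to $0$ within distance $1/l$ of $\partial\Omega$ and to $1$ beyond distance $3/l$. Take symmetric mollifiers $\iota_l$ of radius $1/(2l)$. By Hardy's inequality, the operators $w\mapsto\iota_l*(\theta_lw)$ and their adjoints are uniformly bounded on $H_0^1$. They converge to the identity on $C_c^\infty(\Omega)$, hence strongly on both $H_0^1$ and $H^{-1}$.

Approximate their kernels within $1/l$ in $C^1$ by finite sums $\sum_kh_k(y)\tilde h_k(y')$, with $h_k,\tilde h_k\in C_c^\infty(\Omega)$. The resulting operators $K_l$ have the same boundedness and convergence properties. Since $\bar\rho+\theta_lw$ lies between $\bar\rho$ and $\rho$, for large $l$ the profile $\bar\rho+K_lw$ takes values in $[\kappa,1-\kappa]$. Set
\[
a_k=\la w,\tilde h_k\ra,\qquad v_k=\la j,\nabla\tilde h_k\ra,\qquad j_l=j+\nabla\phi_l,
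\]
where $\phi_l\in H_0^1$ solves $\Delta\phi_l=(K_l-1)\dv j$. Then $\rho_a=\bar\rho+K_lw$ and $\dv j_l=K_l\dv j=-\sum_kv_kh_k$. The second part of (ii) is \eqref{holo} for $\Phi=\varphi(a)$.

Finally, $\rho_a\to\rho$ in $H^1$ and $j_l\to j$ in $L^2$ as $l\to\infty$. Their norms are at most $C(1+\|w\|_{H_0^1}+\|j\|_2)$. Dominated convergence gives (iii) for $(a,v,j_l)$ when $l$ is large.
\end{proof}

\subsection{The trial measures}
Fix such a triple. Put
\[
\rho_{a,s}=\bar\rho(s)+\sum_ka_kh_k,\qquad\dot\rho=\sum_kv_kh_k,\qquad X=E(t)-\nabla\lambda(\rho_a).
\]
The field $X$ is bounded uniformly in $a$. Choose $g,\theta$ in \eqref{corr} with $\ve\|X\|_\infty^2\le\delta$ for all $a$. For large $N$ and $s\in[s_N,t_N]$, define the probability
\[
\mu_{a,s}(\eta)\propto\exp\Big\{\sum_x\lambda(\rho_{a,s}(x/N))\,\eta_x-\frac1N\sum_x(\theta X)(x/N)\cdot\tau_xg\Big\}.
\]
These measures are regular. For $\mu=\mu_{a,s}$ we have $Y_b=0$ on $\partial_N$. On bonds, $Y_b$ is given up to a uniform $o(1)$ by the test function $\frac12(X_i\omega_i+\theta X\cdot\nabla_i\Gamma_g)$. Define
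\begin{gather*}
\dot\mu(F)=(v\cdot\nabla_a+\ell_N^{-1}\partial_s)\,\mu_{a,s}(F),\\
R_N(a,v)=\inf_{s\in[s_N,t_N]}\inf_F\big\{\cH_s(\mu_{a,s},F)-N^{-d}\dot\mu(F)\big\},
\end{gather*}
where $F$ ranges over \emph{all} functions of the configuration. The function $R_N$ is upper semicontinuous, hence measurable.

\begin{prop}\label{key}
We have $R_N\ge-C(1+|v|^2)$ with a deterministic $C$. Moreover
\[
\liminf_{N\to\infty}R_N(a,v)\ge\cS(\rho_a,j)-v\cdot\nabla\varphi_0(a)-\delta,
\]
where $\varphi_0(a)=\frac12\int dy\int_{\bar\rho(y)}^{\rho_a(y)}\big(\lambda(r)-\lambda(\bar\rho(y))\big)\,dr$.
\end{prop}

\begin{proof}
\emph{Step 1: a priori bounds.} From \eqref{cosh} and $\cosh z\ge1+z^2/2$,
\begin{equation}\label{coer}
\cH_s(\mu,F)\ge\mu(V(\pi_N))+\frac1{2N^d}\sum_{b}\sum_\eta c_b\psi\psi^b\big[(N\nabla_bF+G_b\omega_b+Y_b)^2-Y_b^2\big]-O(N^{-2}).
\end{equation}
By regularity, this is at least $c\,\cQ_\mu(F)-C$.

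Let $\hat\eta_x$ be the conditional expectation of $\eta_x$ given the other sites. It depends only on sites within a fixed distance of $x$, and equals $\rho_{a,s}(x/N)+O(N^{-1})$. So the heat bath dynamics of $\mu$ has spectral gap at least $1-O(N^{-1})$, by the $M<\epsilon$ criterion \cite[Theorem I.4.1]{lig}. Together with Lemma \ref{flip}, this gives
\begin{equation}\label{poin}
\operatorname{Var}_\mu(F)\le C\sum_x\mu((\nabla_xF)^2)\le CN^d\cQ_\mu(F).
\end{equation}

Differentiating the exponent of $\mu$, we can write
\[
\dot\mu(F)=\operatorname{Cov}_\mu\Big(F,\ \sum_x\frac{\dot\rho+\ell_N^{-1}\partial_s\bar\rho}{\chi(\rho_{a,s})}\Big(\frac xN\Big)(\eta_x-\hat\eta_x)+U\Big),\qquad|\nabla_xU|\le\frac{C(1+|v|)}N .
\]
Let $\dd_xF=F|_{\eta_x=1}-F|_{\eta_x=0}$ and $H_N(x)=\mu(\dd_xF)$. Then $\mu(F(\eta_x-\hat\eta_x))=\mu(\chi(\hat\eta_x)\dd_xF)$. Applying \eqref{poin} to $F$, and its first inequality to $U$, we obtain
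\begin{equation}\label{dot}
N^{-d}\dot\mu(F)=N^{-d}\sum_x\dot\rho(x/N)H_N(x)+O\big((1+|v|)(N^{-1}+\ell_N^{-1})\,\cQ_\mu(F)^{1/2}\big).
\end{equation}
By Lemma \ref{flip}, this is at most $C(1+|v|)\cQ_\mu(F)^{1/2}$. The first claim follows.

Now fix $(a,v,j)$. The choice $F=0$ shows that $R_N\le C$. Hence $\cQ_\mu(F)$ is bounded along any sequence of almost minimizers $(s,F)$. By \eqref{poin}, condition \eqref{energy} holds with $P=\delta_{\rho_a}$. Pass to a subsequence that realizes the lower limit, and along which $N\nabla_bF$ and $\dd_xF$ have two-scale limits $\xi$ and $H$. Let $p$ be as in Lemma \ref{closed}.

\emph{Step 2: $H$ depends only on $y$.} For fixed $z$, the ratio $\mu(\eta^{x+z})/\mu(\eta)$ differs by a uniform $o(1)$ from the same ratio for the Bernoulli measure of density $\rho_a(x/N)$. By a change of variables, two-scale limits therefore commute with flips and exchanges at fixed positions relative to $x$. In particular, $H$ does not depend on $\eta_0$.

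If the bond $b$ does not contain $0$, then $\nabla_{b+x}\dd_xF=\dd_x\nabla_{b+x}F$. Its mean square, averaged over $x$, is $O(N^{-2})$, so $\nabla_bH=0$. Apply the Hewitt--Savage law on each connected component of $\Z^d\setminus\{0\}$ to get $H=H(y)$. It follows that $H_N\to H$ weakly in $L^2(\Omega)$, and that $\dd_{x+e_i}\dd_xF$ has two-scale limit $0$.

\emph{Step 3: $H\in H_0^1$ and $\nabla H=p$.} For $b=(x,x')$ with $x'=x+e_i$, put
\[
k_b=F|_{\eta_x=0,\,\eta_{x'}=1}-F|_{\eta_x=1,\,\eta_{x'}=0}.
\]
Neither $k_b$ nor $\dd_{x'}\dd_xF$ depends on $\eta_x,\eta_{x'}$, and
\[
\nabla_bF=\omega_bk_b,\qquad\dd_{x'}F-\dd_xF=k_b+\omega_b\,\dd_{x'}\dd_xF .
\]
The conditional expectation of $\omega_b^2$ given the other sites is $2\chi(\rho_a(x/N))+o(1)$. So $Nk_b$ is a bounded family, and $N\mu(k_b)\to p_i$ weakly. For the other term, the change of variables $\eta\mapsto\eta^b$ gives
\[
N\mu(\omega_b\,\dd_{x'}\dd_xF)=\tfrac12\,\mu\Big(\omega_b\,N\Big(1-\frac{\mu(\eta^b)}{\mu(\eta)}\Big)\dd_{x'}\dd_xF\Big).
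\]
The factor in front of $\dd_{x'}\dd_xF$ is a test function up to $o(1)$. By Step 2, this expression tends weakly to $0$.

Hence $N(H_N(x')-H_N(x))\to p_i$ weakly. The bound on $\cQ_\mu(F)$ also gives $N^{1-d}\sum_{x\in\partial_N}|H_N(x)|=O(N^{-1/2})$. Summing by parts, we get $\int H\partial_i\phi=-\int p_i\phi$ for every $\phi\in C_c^\infty(\R^d)$. This proves the assertion.

\emph{Step 4: conclusion.} By Step 3 and Lemma \ref{approx}(ii), the quantity \eqref{dot} tends to $\la\dot\rho,H\ra=\la j,\nabla H\ra$. In \eqref{coer} we drop the nonnegative boundary terms and use $\psi^b/\psi=1+O(N^{-1})$. We treat the first square by \eqref{lsc} and Lemma \ref{closed}, and $Y_b^2$ by Lemma \ref{le} and \eqref{corr}. The result is
\[
\liminf R_N\ge V(\rho_a)-\cF_t(\rho_a)-\delta+\int|\nabla H+G+\tfrac12X|^2_{\sigma(\rho_a)}-\la j,\nabla H\ra .
\]
The inequality $|Z|^2_\sigma\ge j\cdot Z-\frac14|j|^2_{\sigma^{-1}}$ eliminates $H$. It remains to note that
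\[
\la j,\tfrac12X\ra=\la j,A_t\ra-\tfrac12\la\dot\rho,\lambda(\rho_a)-\lambda(\bar\rho)\ra=\la j,A_t\ra-v\cdot\nabla\varphi_0(a).\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound in Proposition \ref{press}}
Let $F_s=\log u_{s,t_N}$. The map $a\mapsto\mu_{a,s}(F_s)$ is smooth near the closure of the range of $a$. So $\bE[v\cdot\nabla_a\mu_{a,s}(F_s)]=0$ by Lemma \ref{approx}(ii). Therefore
\[
-\frac d{ds}\,\bE\,\mu_{a,s}(F_s)=\gamma_N\,\bE\big[\cH_s(\mu_{a,s},F_s)-N^{-d}\dot\mu(F_s)\big]\ge\gamma_N\,\bE R_N .
\]
Integrate over $[s_N+1/\ell_N,t_N]$, using $F_{t_N}=0$, and apply Lemma \ref{harnack}. This gives
\[
\log\min u_{s_N,t_N}\ge\gamma_N\big(t_N-s_N-\ell_N^{-1}\big)\,\bE R_N-CN^d .
\]
By Proposition \ref{key}, Fatou's lemma and Lemma \ref{approx}, we have $\liminf\bE R_N\ge\pp_t(V,G)-2\delta$. Since $\delta$ is arbitrary, Proposition \ref{press} is proved. \qed

\section{Proof of the large deviation theorem}

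Let $(V^k)$ be dense in $C(\cM)$. Fix $n$, and let $\mathsf Z_N(t)\in\R^{2n}$ have coordinates $\int_0^tV^k(\pi_N(s))\,ds$ and $\la J_N(t),G^k\ra$, $k\le n$. For $\vartheta\in\R^{2n}$, let $\pp_t(\vartheta)$ be the value of $\pp_t$ at the corresponding linear combinations of the $V^k$ and $G^k$. Let $\pp_t^*$ be its Legendre transform. Proposition \ref{press} gives $\pp_t(0)=0$, so $\pp_t^*\ge0$.

Divide $[0,T]$ into cells of length $\delta_N=T/\lceil\ell_N^{1/2}\rceil$. Let $\widetilde{\mathsf Z}_N$ be the linear interpolation of $\mathsf Z_N$ on this grid. By Appendix A, the two processes are exponentially equivalent, and $\widetilde{\mathsf Z}_N$ is exponentially tight in $C([0,T],\R^{2n})$. We first prove that $\widetilde{\mathsf Z}_N$ satisfies the large deviation principle with rate function
\[
I_n(z)=\int_0^T\pp_t^*(z'(t))\,dt
\]
for absolutely continuous $z$ with $z(0)=0$, and $I_n=+\infty$ otherwise.

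\emph{Upper bound.} Proposition \ref{press} holds along every sequence of cells that converges to a point. This implies that $t\mapsto\pp_t(\vartheta)$ is continuous, and that the convergence is uniform over the cells. Let $\vartheta_t$ be a step function. Apply the Markov property, and use \eqref{rough} on the cells that contain its jumps. We get
\[
\limsup\gamma_N^{-1}\log\mathbb E\exp\Big\{\gamma_N\int_0^T\vartheta_t\cdot d\widetilde{\mathsf Z}_N\Big\}\le\int_0^T\pp_t(\vartheta_t)\,dt .
\]
By \cite[Theorem 4.5.3]{dz} and exponential tightness, the upper bound holds on paths starting at $0$, with rate $\sup_\vartheta\{\int_0^T\vartheta\cdot dz-\int_0^T\pp_t(\vartheta_t)\,dt\}$. Since $\pp_t(\vartheta)\le C(1+|\vartheta|^2)$, this is infinite unless $z$ is absolutely continuous. In that case it equals $I_n(z)$, because step functions approximate measurable functions with finitely many values.

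\emph{Lower bound.} Call $x$ \emph{exposed at time $t$} if $x=\nabla\pp_t(\vartheta)$ at a point of differentiability $\vartheta$. Restrict $\pp_t^*$ to the exposed points. The Legendre transform of this restriction is at most $\pp_t$ and equals it on a dense set, hence everywhere. So $\pp_t^*$ is the closed convex hull of its restriction to the exposed points.

Let $\Delta$ denote the increment of $\mathsf Z_N$ over a cell. Let $x$ be exposed at time $t$, and $\ve>0$. There is a neighbourhood of $t$ such that, for large $N$,
\begin{equation}\label{cell}
\bP\big(|\Delta/\delta_N-x|<\ve\big)\ge\exp\{-\gamma_N\delta_N(\pp_t^*(x)+\ve)\}
\end{equation}
for every cell in that neighbourhood and every configuration at the start of the cell. Otherwise a sequence of cells converging to $t$ would violate the G\"artner--Ellis lower bound at exposed points \cite[Theorem 2.3.6 and Lemma 2.3.9]{dz}, which applies by Proposition \ref{press}. Also, by \eqref{rough} there is $K$ such that $\bP(|\Delta|\le K\delta_N)\ge\frac12$ for large $N$, for all cells and starting configurations.

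Let $I_n(z)<\infty$, and let $t$ be a Lebesgue point of $z'$ and of $s\mapsto\pp_s^*(z'(s))$. Choose finitely many exposed points $x_i$ and convex weights $\alpha_i$ with
\[
\Big|\sum_i\alpha_ix_i-z'(t)\Big|<\ve,\qquad\sum_i\alpha_i\pp_t^*(x_i)<\pp_t^*(z'(t))+\ve .
\]
On every small enough interval centred at $t$, \eqref{cell} holds for each $x_i$, and both functions deviate from their values at $t$ by less than $\ve$ in the mean. By Vitali's covering theorem, finitely many disjoint intervals of this kind cover $[0,T]$ up to a set $S$ with $\int_S(1+|z'|)\,dt<\ve$.

In each of these intervals, assign the points $x_i$ to successive cells with asymptotic frequencies $\alpha_i$, and impose the event in \eqref{cell}. On all other cells, impose $|\Delta|\le K\delta_N$. For large $N$ these events force $\|\widetilde{\mathsf Z}_N-z\|_\infty\le C\ve$. By the Markov property, their joint probability is at least $2^{-T/\delta_N}\exp\{-\gamma_N(I_n(z)+C\ve)\}$. Since $1/\delta_N=o(\gamma_N)$, the lower bound follows.

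\emph{Conclusion.} The map $\Pi\mapsto(\int_0^\cdot\Pi_s(V^k)\,ds)_k$ is a homeomorphism of $\mathcal Y$ onto a compact set. By the Dawson--G\"artner theorem \cite[Theorem 4.6.1]{dz}, $(J_N,\Pi_N)$ satisfies the large deviation principle with the good rate function $\sup_nI_n$. By monotone convergence, the supremum can be taken inside the time integral.

Recall that $\pp_t(0,G)\le C(1+\|G\|_2^2)$. So at each time where the resulting integrand is finite, the derivatives of the coordinates of $J$ are represented by some $J'(t)\in L^2$. By the continuity of $\pp_t$, the integrand is then
\[
\sup_{V,G}\big\{\Pi_t(V)+\la J'(t),G\ra-\pp_t(V,G)\big\}=\cW_t(J'(t),\Pi_t).
\]
The equality is the Fenchel--Moreau theorem, which applies by Proposition \ref{dual}. Thus $\sup_nI_n=\cI$.

For $(J_N,\pi_N)$, repeat the argument with $V^k=\la\cdot,h^k\ra$, where $(h^k)$ is dense in $C(\overline\Omega)$. The restriction of $\pp_t$ to linear $V$ is the Legendre transform of $W_t$, which is convex and lower semicontinuous. The rate function is therefore $I$. \qed

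\section*{Appendix A: The exponential tightness}

Apply \eqref{rough} with $\vartheta$ equal to $\pm\delta^{-1/2}$ times a coordinate vector. Chebyshev's inequality gives, for large $N$,
\[
\sup_{0\le t-s\le\delta}\ \sup_\eta\ \bP_{s,\eta}\big(|\mathsf Z_N(t)-\mathsf Z_N(s)|>\ve\big)\le C\exp\{-\gamma_N(c\,\ve\delta^{-1/2}-C)\}.
\]
For small $\delta$ and large $N$, the right side is less than $\frac12$. Use the strong Markov property at the first time $t$ with $|\mathsf Z_N(t)-\mathsf Z_N(s)|>2\ve$. It shows that this time lies in $[s,(s+\delta)\wedge T]$ with probability at most twice the bound above. A union bound over $s\in\delta\Z\cap[0,T]$ then gives, for every $\ve>0$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\gamma_N^{-1}\log\bP_{\eta^N}\Big(\sup_{|t-s|\le\delta}|\mathsf Z_N(t)-\mathsf Z_N(s)|>\ve\Big)=-\infty .
\]
Since $\mathsf Z_N(0)=0$ and $\delta_N\to0$, this yields both the exponential equivalence of $\mathsf Z_N$ and $\widetilde{\mathsf Z}_N$ in the uniform norm and the exponential tightness of $\widetilde{\mathsf Z}_N$.

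\end{document}
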